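# A Near-Linear Time Algorithm for Co-Lex Orders on Nondeterministic Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burrows–Wheeler indexes for a nondeterministic automaton are built on a partial order of its states. The best such order known to be computable in polynomial time is the coarsest forward-stable co-lex (CFS) order. For $n$ states and $m$ transitions, the known algorithm takes $O(m^2)$ time, and Becker, Cotumaccio, Kim, Prezza and Tosoni asked for a near-linear one. We compute the CFS order of an arbitrary automaton deterministically in $O(m\log^2 m+n\log^3 m)$ time. The output occupies $O(n)$ words and compares two states in $O(\log n)$ time. If the order has width $p$, a partition into $p$ chains is then found in $O(np\log n)$ time.

## 1 Introduction

Cotumaccio and Prezza [9] extended the Burrows–Wheeler transform to nondeterministic finite automata (NFAs) by ordering the states consistently with the strings that reach them. An order of width $p$ gives an index that uses $O(\log p)$ bits per transition, besides its label, and spends roughly $p^2$ time per pattern letter. The obstacle to building this index on large inputs, such as pangenome graphs, is the cost of finding the order.

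**State of the Art.** Finding a co-lex order of minimum width is NP-hard [9, 11]. Cotumaccio [8] avoided this by computing the largest co-lex *relation*. Becker et al. [4] apply his construction to a quotient of the automaton. The resulting CFS order is never wider than a co-lex order, and it can be much narrower.

| Algorithm | Automata | Construction time | Output size | Comparison |
|---|---|---|---|---|
| [2] | deterministic, or of width one | $O(m\log n)$ | $O(n)$ words | $O(1)$ |
| [4, 8] | all | $O(m^2)$ | $O(n^2)$ bits | $O(1)$ |
| [3] | all | no subquadratic bound | $O(n)$ words | $O(n)$ |
| this paper | all | $O(m\log^2m+n\log^3m)$ | $O(n)$ words | $O(\log n)$ |

The authors of [3] call a near-linear time algorithm for co-lex orders of small width on arbitrary NFAs the main open problem of the area. They present their encoding as a first step towards it.

**Contributions.** We give such an algorithm. It computes the CFS order exactly, in time that does not depend on the width. We also show that a greedy procedure finds a minimum chain partition. That additional step takes $O(np\log n)$ time, so it is near-linear only for small $p$.

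One step of our method resembles Ranzato's simulation algorithm [16]. That algorithm looks for a violation of stability only at an extremal place, a maximal refiner, where a local test is conclusive. It then pays for its updates by Hopcroft's halving principle [13]. We proceed in three steps, and the resemblance is in the second.

1. Comparisons are reduced to deciding whether the $j$-step successors of a state have a greatest or a least element. This builds on the extremal walks and conflicts of [3].
2. These decisions are expressed by a cyclic system of inequalities of near-linear size. We guess each unknown to be the median of its candidates and always repair an extremal violation. That repair is conclusive and halves the candidates.
3. What remains is one bit per transition. After the problem has been solved on a constant number of simpler graphs, these bits are found by a graph search.

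## 2 Background

**Co-Lex Orders.** A *graph* $G$ has $n$ states and $m$ edges $u\xrightarrow{a}v$, labeled by integers of size $m^{O(1)}$. Every state has an outgoing edge. As in [4], all states of an NFA are reachable and its initial state has no incoming transition. We turn it into a graph by reversing the transitions and giving the initial state a loop with a new least letter. We work on a word RAM.

A *co-lex relation* is a reflexive relation $R$ such that, if $(u,v)\in R$, $u\ne v$, $u\xrightarrow{a}u'$ and $v\xrightarrow{b}v'$, then either $a<b$, or $a=b$ and $(u',v')\in R$. The largest one is denoted by $\le$. The graph is *reduced* if $\le$ is antisymmetric. Let $\inf u$ and $\sup u$ be the lexicographically least and greatest infinite strings spelled from $u$. We use three known facts.

- The quotient by the coarsest forward-stable partition, that is, by bisimilarity on $G$, is computable in $O(m\log m)$ time [15]. It is reduced [4, Lemma 3], and the CFS order is by definition its order $\le$.
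- The $2n$ strings $\inf u,\sup u$ can be sorted, and the longest common prefixes (lcp) of neighbors computed, in $O(m\log m)$ time [1].
- If $\sup u\ne\inf v$, then these strings differ within their first $2n-1$ letters [3].

From now on $G$ is reduced. Reversing the order of the alphabet reverses $\le$, so every definition and statement has a *dual*.

**Nodes and Crossings.** A *node* is a pair $x=(\alpha,u)$ of a finite string and a state. Its *level* is $|x|=|\alpha|$, and its *children* are the nodes $(\alpha a,v)$ with $u\xrightarrow{a}v$. States are the nodes of level 0. The *cone* $C(x)$ is the set of nodes reachable from $x$, including $x$.

An infinite walk from $x$ spells $\alpha$ followed by its edge labels. Thus $\inf x=\alpha\inf u$ and $\sup x=\alpha\sup u$. The node is *thin* if these strings are equal, and *fat* otherwise. Its *shift* by a string $\gamma$ is $(\gamma\alpha,u)$.

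A *crossing* from $x$ to $z$ is a pair $(X,Z)$ of node-disjoint infinite walks, from $x$ and from $z$, such that $X$ spells the greater string. We write $x\le z$ if there is none. In particular, $x\le z$ when $\sup x\le\inf z$, and then we say that $x$ is *separated* from $z$. Let
$$\mathrm{Top}(x)=\{y\in C(x): x\le y\},\qquad \mathrm{Bot}(x)=\{y\in C(x): y\le x\}.$$

**Lemma 2.1.**

1. On states, the two definitions of $\le$ agree. On nodes, $\le$ is transitive, and it is antisymmetric on each level.
2. If $x\le z$ and a walk from $x$ reaches $y$ with no node before $y$ in $C(z)$, then $y\le z$.
3. Let $x\le z$, $x'\in C(x)$ and $z'\in C(z)$. Then $x'\le z'$ if $|x'|,|z'|\le\max(|x|,|z|)$. The same holds if $|x'|=|z'|$ and these nodes are reached by disjoint walks.

*Proof.* In (2) and (3), a crossing for the new pair extends to a crossing from $x$ to $z$.

A co-lex relation containing $(u,v)$ would contain all pairs along a crossing up to the first differing letters, where its definition fails. Conversely, by (3), absence of crossings is a co-lex relation. (This is the characterization by preceding pairs of [8].) Antisymmetry follows because $G$ is reduced.

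For transitivity, take a crossing $(X,Z)$ from $x$ to $z$ and a walk from $y$. If this walk hits $X$ or $Z$, let it follow the one it hits first. Whether or not it does, it now forms a crossing with $X$ or with $Z$. ∎

The next lemma is the ordered partition refinement of [2]. We need it for all reduced graphs.

**Lemma 2.2.** A numbering $L$ of the states such that $u<v$ implies $L(u)<L(v)$ is computable in $O(m\log m)$ time.

*Proof.* Let each state point to its children $(a,v)$, and let $(a,v)$ point to $v$. Start with one block of states and one block of children per letter, in alphabetical order. Run the Paige–Tarjan algorithm [15], keeping compound blocks as intervals and taking the smaller end block as splitter. This cuts a compound block into a lower and an upper part. Order the pieces of each split block as follows: those pointing only to the lower part, to both, only to the upper part.

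If $x<z$, then all targets of $x$ are $\le$ all targets of $z$. So $x$ is never placed after $z$. If they end in the same block, stability forces all their targets into one block. Hence the reversals of comparable pairs within blocks form a co-lex relation. Since $G$ is reduced, the blocks are antichains, and we number each arbitrarily. ∎

## 3 Logical Sorting Algorithm

### 3.1 Extremal Rays

We select one edge $g$ at each state. The use of cycles with shortest and longest paths adapts the leftmost walks of [3]. We add a key that supports binary search.

An edge $u\xrightarrow{a}v$ is *optimal* if $\inf u=a\inf v$. List the strongly connected components of optimal edges that contain a cycle. Put the thin ones first, and then the fat ones, each before the other fat ones that it reaches. The *priority* $\pi(u)$ is the first listed component reachable from $u$ by optimal edges. An optimal edge is *tight* if it preserves the priority.

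Let $S$ occur as a priority. Each state of $S$ picks the $L$-least state of $S$ that has an optimal edge to it. Fix a simple cycle formed by these picks and call it the *wall* of $S$.

A *left entry* is a tight edge $u\xrightarrow{a}c$ such that the wall has an edge $d\xrightarrow{a}c$ with $L(u)<L(d)$. By construction $u\notin S$. Also $S$ is fat, since a thin $d$ with $\inf d=\inf u$ satisfies $d\le u$.

A state is *left* if some tight walk from it ends with a left entry, and *right* otherwise. No state of $S$ is left. No tight cycle contains a left state, since its component would be listed before its priority.

The *height* $h(u)$ of a left state is the greatest length of a tight walk from $u$ ending with a left entry. The height of a right state is its tight distance to the wall. On a wall, $g$ follows the wall. For each wall and each side we build an ordered tree, whose root stands for the whole wall, by increasing height:

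- At height 1, $g$ is a left entry on the left side, and any tight edge to the wall on the right side.
- At height $h>1$, $g$ leads to the tight successor of the same side and of height $h-1$ that comes first in the tree.
- Siblings are ordered by $L$.

Let $\mathrm{post}(u)$ be the postorder number of $u$. Wall states all take the number of the root of the right tree. The *key* of $x=(\alpha,u)$ is
$$\kappa(x)=\big(\inf x,\ \pi(u),\ \mathrm{side}(u),\ \pm(|x|+h(u)),\ \mathrm{post}(u)\big),$$
where left precedes right and the sign is negative on the left. We write $x\sqsubseteq z$ if $\kappa(x)\le\kappa(z)$ lexicographically, and $x\sqsubset z$ if the inequality is strict. Shifting acts on keys and preserves their order.

The *$g$-ray* of $x$ is the walk $x,g(x),g^2(x),\dots$. It spells $\inf x$. The duals of $g$ and $\sqsubseteq$ are denoted by $f$ and $\sqsubseteq'$.

**Lemma 3.1.**

1. $x\sqsubset y$ for every $y\in C(x)\setminus\{x\}$.
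2. The map $g$ preserves $\sqsubseteq$ on each level, and $g^i(x)$ is $\sqsubseteq$-least in $C(x)$ at its level.
3. If $x\le z$ and $x\notin C(z)$, then $x\sqsubset z$.
4. $\mathrm{Bot}(z)$ lies on the $g$-ray of $z$.

*Proof.* A non-tight edge increases the pair formed by the first two components of the key. Among tight edges, $g$ was chosen to minimize the other three. Along $g$ the key increases: in the third component at a left entry, in the fourth on a wall, and in the fifth otherwise. This proves (1).

On one level, nodes with equal first two components are ordered thus: left nodes by decreasing height, wall nodes, other right nodes by increasing height. Equal heights are ordered as in the tree. The map $g$ preserves this arrangement, and (2) follows by induction.

For (3), first let $|x|=|z|$. Either the two $g$-rays are disjoint, or some walk from $x$ spells $\inf z$. In both cases $\inf x\le\inf z$, so assume equality. If the $g$-ray of $z$ enters $C(x)$, then $x$ reaches the wall of $z$ by optimal edges, and $\pi(x)\le\pi(z)$. Otherwise $x$ is thin, as there is no crossing. Then $\pi(z)$ is fat, since thin nodes of equal level and string coincide, and so $\pi(x)<\pi(z)$.

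Assume therefore that the priorities are equal too. The two rays merge. Otherwise they would eventually run around one wall with $L(g^ix)<L(g^iz)$ throughout, which is impossible on summing over one turn. Let $x'<z'$ be their last distinct nodes. There are three cases.

- Their common child is off the wall. Then $x'$ is an earlier sibling of $z'$.
- It is on the wall, and $z'$ is left or on the wall. Then the $g$-edge of $x'$ is a left entry, so $x'$ is an earlier sibling or on an earlier side.
- It is on the wall, and $z'$ is right of height 1. Then $x'$ is left, on the wall, or an earlier sibling.

Thus $x'\sqsubset z'$, and $x\sqsubset z$ by (2).

If $|x|<|z|$, the node $x'$ of the $g$-ray of $x$ at level $|z|$ satisfies $x'\le z$, so $x\sqsubset x'\sqsubseteq z$.

If $|x|>|z|$, then $x\sqsubset r$, where $r$ is the node of the $g$-ray of $z$ at level $|x|$. We may assume that their first two components agree. If $r$ is off the wall, then $z$ lies in its subtree and shares its first four components, so $x\sqsubset z$. If $r$ is on the wall, then $x$ is left and reaches the wall later than $z$, so again $x\sqsubset z$.

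Finally, (4) follows from (2), (3) and Lemma 2.1(3). ∎

Suppose that $\sup x>\inf z$. For $\ell\ge\ell_0=\max(|x|,|z|)$, let $x_\ell$ and $z_\ell$ be the nodes of level $\ell$ on the $f$-ray of $x$ and the $g$-ray of $z$. By Lemma 3.1(2), the condition $z_\ell\sqsubseteq x_\ell$ is monotone in $\ell$. It holds at $\ell_0+2n$, where the labels differ. Its first level $k$ can thus be found by binary search.

If $x_k=z_k=c$, we say that $x$ *meets $z$ at $c$*. Then $\sup c=\sup x$ and $\inf c=\inf z$, so $c$ is fat.

**Lemma 3.2.** Let $\sup x>\inf z$. Then $x\le z$ iff $x$ meets $z$ at a node $c\in\mathrm{Top}(x)\cap\mathrm{Bot}(z)$. In this case $c$ is the unique node of least level in $C(x)\cap C(z)$.

*Proof.* $(\Leftarrow)$ holds by transitivity.

$(\Rightarrow)$ The two rays intersect, or they would be a crossing. Let $c$ have least level in $C(x)\cap C(z)$. By Lemma 2.1(2) and its dual, $c\in\mathrm{Bot}(z)\cap\mathrm{Top}(x)$, so $c$ lies on both rays. At earlier levels $x_\ell<z_\ell$, and hence $x_\ell\sqsubset z_\ell$. ∎

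It therefore suffices to compute Top and Bot.

### 3.2 Classes and Restrictions

The *class* $\mathrm{cl}(x)$ is a prefix of $\kappa(x)$. We use either *coarse* classes, with two components, or *fine* classes, with four. The choice is *safe* if the following condition and its dual hold:

> If $x\le z$, $x\notin C(z)$, and a fat child $c$ of $x$ lies in $C(z)$, then $\mathrm{cl}(c)=\mathrm{cl}(z)$.

Such a node $c$ is in $\mathrm{Bot}(z)$, hence on the $g$-ray of $z$. So coarse classes are always safe.

The *restriction* $G^\circ$ keeps each edge $u\xrightarrow{a}v$ with $\mathrm{cl}((a,v))=\mathrm{cl}(u)$. Every other edge is redirected to a new state $*$ and labeled by a new letter $\langle a,v\rangle$. These letters exceed the old ones and are ordered by $(a,L(v))$. The state $*$ has a loop with a letter of its own.

**Lemma 3.3.** $G^\circ$ is reduced. Let $c$ lie on the $g$-ray of $y$, with $\mathrm{cl}(c)=\mathrm{cl}(y)$.

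1. If $c\in\mathrm{Bot}(y)$ in $G$, then this also holds in $G^\circ$.
2. The converse holds if the classes are safe and some node $z$ satisfies $y\le z$, $\mathrm{cl}(y)=\mathrm{cl}(z)$ and $c\notin C(z)$.

*Proof.* Let $\le^\circ$ be the relation of $G^\circ$. A new letter determines the label and the target that it replaced. So the pairs of old states that are $\le^\circ$ in both directions form a co-lex relation of $G$. Hence $G^\circ$ is reduced.

Next, $u\le v$ and $\mathrm{cl}(u)=\mathrm{cl}(v)$ imply $u\le^\circ v$, because these pairs, with $(*,*)$, form a co-lex relation of $G^\circ$. Indeed, for $u\ne v$, children $x$ of $u$ and $x'$ of $v$ satisfy $x\le x'$ and $u\sqsubseteq x\sqsubseteq x'$. If the edge to $x'$ is kept, so is the edge to $x$, and $\mathrm{cl}(x)=\mathrm{cl}(x')$. Otherwise the choice of new letters gives the required inequality.

(1) Take a node $d$ of level $|c|$ in the cone of $y$ in $G^\circ$. If it is reached through a redirected edge, its label exceeds that of $c$. Otherwise $c\le d$ and their classes agree. In both cases $c\le^\circ d$, so $c\le^\circ y$.

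(2) Suppose that $(X,Z)$ is a crossing from $c$ to $y$ in $G$. The $g$-ray of $y$ avoids $C(z)$ up to $c$, so $c\le z$. Since $X$ spells a string above $\inf y=\inf z$, it enters $C(z)$, first at a node $b$. This node is in $\mathrm{Bot}(z)$ and is fat, so it has the class of $z$ by safety.

Let $d$ be the node of $Z$ at level $|b|$. Then $b\not\le d$, so $d\notin C(z)$. Hence $d\le z$ and $d<b$. Every node $w$ of $X$ before $b$, or of $Z$ up to $d$, satisfies $y\sqsubseteq w\sqsubset z$. Both walks therefore survive in $G^\circ$ up to $b$ and $d$. Now $c\le^\circ y$ would give $b\le^\circ d$. We also have $d\le^\circ b$, which contradicts antisymmetry. ∎

### 3.3 Constraints

Fix safe classes and a *horizon* $H$ with $2n\le H\le m^{O(1)}$. Let $K=H+2n$.

Let $u=u_0,u_1,\dots$ be the $f$-ray of a state $u$. A *constraint* is a pair $e=(u,x)$, where $x\ne u_1$ is a child of $u$. Write $x=x_1,x_2,\dots$ for the $f$-ray of $x$. For $j\ge1$, let $\mathrm{Hit}(j)$ mean that $x$ is separated from $u_j$, or meets $u_j$ at a node of the class of $u_j$.

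**Lemma 3.4.** If $x\le u_j$ and $1\le j\le j'$, then $x\le u_{j'}$ or $u_{j'}=x_{j'}$. Moreover, $\mathrm{Hit}(j')$ holds.

*Proof.* Follow $u_j,\dots,u_{j'}$, stopping early if $C(x)$ is entered. By the dual of Lemma 2.1(2), the node reached is $\ge x$. If it is in $C(x)$, it lies on the $f$-ray of $x$, and so does $u_{j'}$. The last claim follows from Lemma 3.2 and safety. ∎

If $\mathrm{Hit}(K)$ holds, bisection finds some $j_0\in[1,K]$ such that $\mathrm{Hit}(j_0)$ holds and either $j_0=1$ or $\mathrm{Hit}(j_0-1)$ fails. This does not require Hit to be monotone. By Lemma 3.4, $j_0\le j$ whenever $j\ge1$ and $x\le u_j$.

The constraint is *simple* if $\mathrm{Hit}(K)$ fails or $x$ is separated from $u_{j_0}$. Otherwise it is a *meeting constraint*, and we put
$$r_e=u_{j_0-1},\qquad s_e=u_{j_0},\qquad c_e=x_k,$$
where $x$ meets $s_e$ at $x_k$. Note that $k\ge2$.

A meeting constraint is *active* if $c_e\notin\mathrm{Bot}(s_e)$. It is marked *early* if $c_e\notin\mathrm{Bot}(s_e)$ in $G^\circ$. By Lemma 3.3(1), early constraints are active. The algorithm may mark other constraints *late*.

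Each constraint has a *bound*. We pad short tuples by repeating their last entry $\pm\infty$. A simple constraint has bound $(\sup x,-\infty)$. The bound of a meeting constraint is the greatest of
$$\kappa(r_e),\qquad(\mathrm{cl}(s_e),-\infty),\qquad\kappa(c_e)\ \text{if early},\qquad(\mathrm{cl}(s_e),+\infty)\ \text{if late}.$$

There is a *variable* $v=(u,l)$, with value $\mu(u,l)$, for each state $u$ and each $l\ge0$ with $2^l\le2K$. For a node $y=(\alpha,u)$, let $\mu(y,l)$ be this value shifted by $\alpha$. Put
$$M(y,d)=\max\{\mu(y,l),\ \mu(f^{d-2^l}(y),l)\},\qquad l=\lfloor\log_2d\rfloor .$$
We require
$$\begin{aligned}
\mu(u,0)&\ge\text{the bound of }e &&\text{for each constraint }e=(u,x),\\
\mu(u,0)&\ge M(x,k-1)&&\text{for each meeting constraint }e=(u,x),\\
\mu(u,l+1)&\ge\max\{\mu(u,l),\ \mu(u_{2^l},l)\}.
\end{aligned}\tag{†}$$
The last two lines are *dependencies* of the form $\mu(v)\ge\gamma\,\mu(v')$. The shift $\gamma$ is empty only from $(u,l+1)$ to $(u,l)$.

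We use a particular solution of (†). Let $\sigma(v)$ denote the first component of $\mu(v)$. Let $\Phi(v)$ be the greatest first component among its right-hand sides, or $\bot^\omega$ if there are none. Here $\bot$ and $\top$ are sentinel letters below and above all others.

The *candidates* of $v=(u,l)$ are $\inf u_0\le\dots\le\inf u_K\le\sup u$. We call $\sigma$ *adequate* if every $v$ satisfies one of the following:

- $\sigma(v)=\Phi(v)$, and this string is a candidate;
- $\sigma(v)=w\top^\omega$, where $w$ is a prefix of $\Phi(v)$ and of no candidate.

Then $\sigma(v)\ge\Phi(v)$. Also, a candidate first differs from $\sigma(v)$ and from $\Phi(v)$ at the same position and in the same direction.

Fix an adequate $\sigma$; Lemma 4.1 constructs one. Define $\mu(v)$ as the supremum of $(\sigma(v),-\infty)$ and of all bounds with first component $\sigma(v)$ that are obtained by shifting along dependency paths from $v$. The supremum is attained, unless the fourth component is unbounded on the right side, in which case that component is $+\infty$. Since $\sigma\ge\Phi$, these values satisfy (†).

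The *test* for $u_j\in\mathrm{Top}(u)$ passes if $j=0$ or $M(u,j)<\kappa(u_j)$. The dual system gives a test for Bot.

```
Solve(G, classes, H):
  build the constraints and the dual constraints;
  mark the early ones, using the restriction and the dual restriction;
  compute μ and its dual;
  while some unmarked meeting constraint e fails the test for
        c_e ∈ Bot(s_e)  (for a dual constraint: c_e ∈ Top(s_e))  do
      mark e late and update its system;
```

*Figure 1: Logical sorting algorithm.*

**Theorem 3.5 (Correctness).** When Solve terminates, the following are equivalent for every state $u$ and $1\le j\le H$, and so are their duals:

- (a) $u_j\in\mathrm{Top}(u)$;
- (b) the test for $u_j\in\mathrm{Top}(u)$ passes;
- (c) $\mu(u_i,0)<\kappa(u_j)$ for all $i<j$.

*Proof.* Put $z=u_j$. The implication (b)⇒(c) follows from (†).

**(a)⇒(b).** We prove this, and its dual, at every stage of the loop. By induction we may assume that all late constraints are active.

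Call $(y,l)$ *admissible* if $y$ is separated from $z$, or if $y\le z$ and the first $2^l$ nodes of its $f$-ray avoid $C(z)$. Both pairs in $M(u,j)$ are admissible. If an admissible $y$ is not separated, it meets $z$ at a node $w=f^d(y)$ with $1\le d\le K$. In that case $\inf z=\inf w$ is a shifted candidate.

*Claim.* Dependencies preserve admissibility, and all shifted bounds of an admissible pair are below $\kappa(z)$.

For the third line of (†), this is Lemma 2.1(2). So consider a constraint $e$, shifted to start at $y$.

If $y$ is separated from $z$, so is every node of its cone, and its fat nodes avoid $C(z)$. This settles dependencies and simple bounds.

Otherwise $x\le w$, so $\mathrm{Hit}(K)$ holds and $j_0\le d$. For a simple constraint this gives $\sup x\le\inf w=\inf z$. For a meeting constraint, suppose that the $f$-ray of $x$ first enters $C(z)$ at $x_i$, with $i<k$. Then $x_i\in\mathrm{Bot}(z)$, and Lemma 3.2 gives $x_i\in C(w)\subseteq C(s_e)$. By Lemma 3.1(2), the node of the $g$-ray of $s_e$ at this level is $\sqsubseteq x_i$, against the minimality of $k$. So the pairs in $M(x,k-1)$ are admissible.

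It remains to check the bound of a meeting constraint. In both cases $r_e,s_e,c_e\le z$ and $r_e\notin C(z)$, so $r_e\sqsubset z$. Moreover $\mathrm{cl}(s_e)\le\mathrm{cl}(z)$: use Lemma 3.1(3) if $s_e\notin C(z)$, and safety otherwise.

Suppose that $e$ is active. Then $c_e\not\le b$ for some $b\in C(s_e)$ at the level of $c_e$. If $c_e\in C(z)$, then $c_e\in\mathrm{Bot}(z)$, so $b\notin C(z)$. This gives $b\le z$, then $b<c_e$, and then $b\sqsubset c_e$, against Lemma 3.1(2). Hence $c_e\notin C(z)$ and $c_e\sqsubset z$, which covers early constraints. A late constraint is active and not early, so Lemma 3.3(2) gives $\mathrm{cl}(s_e)<\mathrm{cl}(z)$. The claim follows.

We now bound the first components. For every variable $v=(q,l)$ we have $\sigma(v)\le\sup q$. Otherwise take a counterexample with least $(\mathrm{lcp}(\sigma(v),\sup q),l)$. By adequacy, some dependency has $\gamma\sigma(v')>\sup q$, with the same first difference. If $q'$ is the state of $v'$, then $\sup q\ge\gamma\sup q'$. So $v'$ is a smaller counterexample.

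Suppose that an admissible pair has a shifted $\sigma$ above $\inf z$, with lcp $t$. By the previous paragraph it is not separated, so $\inf z$ is a shifted candidate. By adequacy and the claim, a dependency leads to another such pair with the same $t$. Iterating, we reach a node of level greater than $t$. This is impossible, since its label is a prefix of both strings.

Hence, for an admissible pair, the first component of $\mu$ is at most $\inf z$, and all bounds entering its supremum are below $\kappa(z)$. If the supremum is not attained, its first three components are already below those of $\kappa(z)$. So $\mu<\kappa(z)$, which proves (b).

**(c)⇒(a).** Suppose that (c) holds and that $(X,Z)$ is a crossing from $u$ to $z$, whose strings first differ at position $t$. Since $z$ is on the $f$-ray of $u$, we have $t>|z|$. Among all such counterexamples, including dual ones, minimize $t-|z|$. Then, keeping $Z$ and the string of $X$ fixed, choose $X$ lexicographically best on its first $t$ steps, where an $f$-edge is preferred to any other edge.

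Call a node $y$ *covered* if $\mu(y,0)<\kappa(z)$. As $X$ avoids $z$, it first leaves the $f$-ray of $u$ at a covered node.

Suppose that $X$ leaves a covered node $y$ by the edge of a shifted constraint $e$. This constraint is not simple, for otherwise $X$ would spell at most $\sup x\le\inf z$. Also $y\sqsubseteq r_e\sqsubset z$, so $\inf y\le\inf z$, which forces $|y|<t$. By (†), the nodes $x_1,\dots,x_{k-1}$ are covered. So $X$ either follows them to $c_e$ or leaves them at a deeper covered node. The latter cannot go on forever. Hence for some such $y$ and $e$ the walk $X$ reaches $c_e$.

Replace the part of $X$ between $y$ and $c_e$ by the $f$-ray from $y$ to $s_e$, followed by the $g$-ray from $s_e$ to $c_e$. The new walk spells the same string and is preferred to $X$. So its new part intersects $Z$. It cannot do so at or before $r_e$, because $r_e\sqsubset z$ excludes $r_e\in C(z)$. Thus $Z$ hits the $g$-ray of $s_e$ strictly before $c_e$. In particular, $z\sqsubset c_e$ and $|z|<|c_e|$.

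The bound of $e$ is below $\kappa(z)$, so $e$ is neither early nor late. At termination it therefore passes the test for $c_e\in\mathrm{Bot}(s_e)$. But follow $X$ from $c_e$, and follow the $g$-ray from $s_e$ until it can continue along $Z$. This is a crossing from $c_e$ to $s_e$. It is a dual counterexample with measure $t-|c_e|<t-|z|$, a contradiction. ∎

## 4 Efficient Implementation

### 4.1 Data Structures

**Rays and keys.** The construction of Section 3.1 takes $O(m\log m)$ time. The maps $f$ and $g$ form trees attached to cycles. With level ancestor structures [6] and an array per cycle, any iterate is available in constant time. Range minimum queries [5] give the lcp of any two of the strings $\inf u,\sup u$ in constant time. These structures take $O(n)$ words.

**Strings.** Every string compared below is a concatenation of a constant number of pieces. A piece is a fragment of some $\inf u$ or $\sup u$, a single letter, or a sentinel tail. So comparisons and lcp computations take constant time.

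**Thresholds.** Positive integers $\theta(u)$ are *thresholds with horizon $H$* if, for every state $u$ and every $j\le H$,
$$u_j\in\mathrm{Top}(u)\iff i+\theta(u_i)\le j\ \text{ for all } i<j.\tag{‡}$$
Here $\theta$ of a node is $\theta$ of its state. We always compute the dual thresholds as well.

The keys $\kappa(u_j)$ increase with $j$. So, by Theorem 3.5(c), we may take for $\theta(u)$ the least $j\in[1,H]$ with $\mu(u,0)<\kappa(u_j)$, or $H+1$ if there is none. A table of maxima over the first $2^l$ nodes of each ray evaluates (‡) in constant time.

### 4.2 Repairing Extremal Violations

Let $N=O(m+n\log m)$ be the size of (†). Because the system is cyclic, an arbitrary disagreement between $\sigma(v)$ and $\Phi(v)$ does not show which of the two is wrong. An extremal disagreement does. Guessing the median, so that each correction halves the candidates, is familiar from the halving algorithm of learning theory [14].

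**Lemma 4.1.** An adequate $\sigma$ is computable in $O(N\log^2m)$ time.

*Proof.* Each *open* variable $v$ holds an interval of its candidate list, and $\sigma(v)$ is the median of that interval. Initially all variables are open and hold their whole list.

While some open $v=(u,l)$ has $\sigma(v)\ne\Phi(v)$, select one with least $(t,l)$, where $t=\mathrm{lcp}(\sigma(v),\Phi(v))$. Let $w$ be the first $t+1$ letters of $\Phi(v)$. Replace the interval of $v$ by that of all its candidates with prefix $w$. If there are none, *close* $v$ and set $\sigma(v)=w\top^\omega$.

This step preserves the first $t$ letters of $\sigma(v)$. It therefore preserves the first $t+1$ letters of every $\Phi(v')$, except that only $t$ letters are guaranteed for $v'=(u,l+1)$. Consequently the selected pairs $(t,l)$ never decrease.

It follows that $w$ remains a prefix of $\Phi(v)$ forever. Indeed, a later step can use the exception against $v$ only if it selects $(u,l-1)$, and then its $t$ is strictly larger. Hence $\sigma$ is adequate at termination, and the successive intervals of $v$ are nested. Each excludes the previous median, so $v$ is selected $O(\log K)=O(\log m)$ times.

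Keep the right-hand sides of each variable in a heap, and the violated variables in another heap. A step costs one binary search and $O(\log m)$ time per dependency on $v$. A closed value is stored as a prefix of the last median, one letter, and $\top^\omega$. ∎

### 4.3 Updating the Solution

**Lemma 4.2.** Given thresholds with horizon at least $2n$ for the restriction and the dual restriction, Solve yields thresholds for $G$ in $O(m\log^2m+n\log^3m)$ time.

*Proof.* Each constraint is built by two nested binary searches. Its early mark is read from the rays and thresholds of the restriction. Lemma 4.1 gives $\sigma$.

The other components of $\mu$ are computed one at a time. At each stage we retain only the bounds and dependencies that attain the components already found.

- Priority, side and post are unchanged by shifts. Their maxima are found by backward searches from the bounds, taken in decreasing order.
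- On the left side, the fourth component is a shortest path problem with lengths $|\gamma|$.
- On the right side, it is a longest path problem in which every cycle has positive length. Variables that reach a cycle receive $+\infty$, and the others are processed topologically.

This takes $O(N\log m)$ time.

A late mark changes neither $\sigma$ nor the class of any bound or value. So the set of dependencies for which $\mu(v)$ and $\gamma\mu(v')$ have equal class is fixed. Marking $e=(u,x)$ has no effect unless $\mathrm{cl}(s_e)$ is the class of $\mu(u,0)$. If it is, then exactly the variables reaching $(u,0)$ through those dependencies are raised to their class followed by $+\infty$. A backward search does this, and each variable is raised at most once.

Each test of the loop reads two variables, and we repeat it only when one of them is raised. The whole loop thus takes $O(N)$ time. ∎

### 4.4 Solving the Restrictions

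**Lemma 4.3.** Let $Q'$ be a set of states closed under edges, and let the remaining states induce an acyclic graph. Thresholds on $Q'$ with horizon $H+2n^2$ extend to thresholds on all states with horizon $H$, in $O(m\log^2m)$ time.

*Proof.* Process the remaining states after their successors, giving the $r$-th state $u$ the horizon $H_r=H+2n(n-r)$. For $1\le j\le H_r$, we have $u_j\in\mathrm{Top}(u)$ iff $u_1\le u_j$ and $x\le u_j$ for every other child $x$. The first condition is (‡) for $i\ge1$. The others can be tested by Lemma 3.2 with the thresholds already known.

For each $x$, find by binary search the least $j_1\ge1$ with $x\le u_{j_1}$ or $x_{j_1}=u_{j_1}$. This condition is monotone by Lemma 3.4. Define $\theta_x$ as follows.

- If there is no such $j_1\le H_r$, put $\theta_x=H_r+1$.
- If $x\le u_{j_1}$, put $\theta_x=j_1$.
- Otherwise the rays coincide from level $j_1$ on. Put $\theta_x=\max_{1\le i<j_1}(i+\theta(x_i))$, which is at least $j_1$.

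Provided that $u_1\le u_j$, we have $x\le u_j$ iff $\theta_x\le j$. In the second case this is transitivity through $u_{j_1}$. In the third it is (‡) for $x$. So let $\theta(u)$ be the maximum of 1 and all $\theta_x$, compute its dual likewise, and extend the tables of maxima. ∎

**Lemma 4.4.** Thresholds for the restriction $B$ of $G$ to coarse classes are computable in $O(m\log^2m+n\log^3m)$ time.

*Proof.* Compute rays and keys for $B$ afresh. We first check that every edge of $B$ not leading to $*$ is tight in $B$. These are the tight edges of $G$, and they are optimal in $B$ because the new letters are larger. Through them, a state of priority $S$ in $G$ reaches $S$, and reaches only states of priority $S$. If $S$ is fat, it is the only cyclic component among these states. If it is thin, it is the only thin one, in $B$ as in $G$. So all these states have the same priority in $B$.

Let $B'$ be the subgraph of right states of $B$, with the inherited rays and keys. It contains $*$ and is closed under edges. The other states induce an acyclic graph. By Lemma 4.3 it suffices to find thresholds for $B'$, with a larger polynomial horizon.

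Fine classes are safe on $B'$. Let $x,z,c$ be as in the definition of safety, with $c\ne z$. Let $d$ precede $c$ on the $g$-ray of $z$, so that $x<d$. If $d$ were on a wall, the edge from $x$ to the fat node $c$ would be a left entry, which is impossible in $B'$. So the ray of $z$ touches no wall before $c$, and the first four components of their keys agree.

For the dual condition, the $f$-ray of every fat state of $B$ ends in $*$. All dual walls are therefore thin, and a fat node comes before the wall on any $f$-ray.

We may thus apply Lemma 4.2 to $B'$ with fine classes. An edge that preserves a fine class lowers the height by one. So both restrictions of $B'$ are acyclic, apart from the loop at their new state. Lemma 4.3 solves them, starting from threshold 1 at that state. ∎

### 4.5 Complexity

**Theorem 4.5.** The CFS order of any NFA with $n$ states and $m$ transitions can be computed deterministically in $O(m\log^2m+n\log^3m)$ time. The output occupies $O(n)$ words and decides $u\le v$ in $O(\log n)$ time.

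*Proof.* **Time Complexity.** Form the reduced quotient $G$. Apply Lemma 4.4 and its dual, and then Lemma 4.2 with coarse classes and $H=2n$. In total this makes three calls to Solve and six applications of Lemma 4.3. Each graph involved has at most $n+2$ states and $O(m)$ edges.

**Space and Queries.** Keep the quotient map, the ray and key structures, and the thresholds. A query first checks whether $\sup u\le\inf v$. If not, it searches for the meeting node, whose level is at most $2n$, and evaluates (‡) and its dual. This is correct by Lemma 3.2.

To evaluate (‡) in linear space, use range maxima on a heavy path decomposition of the trees and on two consecutive copies of each cycle. Only the last visit to a state matters, so two copies suffice. A query inspects $O(\log n)$ ranges. ∎

### 4.6 Chain Partitions

The next lemma says that the matrix of the strict order has a $\Gamma$-free ordering. Greedy algorithms on such matrices are classical [7, 12].

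**Lemma 4.6.** If states satisfy $u<v$, $u<v'$, $u'<v$, $v\sqsubseteq v'$ and $u\sqsubseteq'u'$, then $u'<v'$.

*Proof.* We have $v'\sqsubset'u\sqsubseteq'u'$, so $u'\ne v'$. We may assume $\sup u'>\inf v'$. Then none of the pairs $(u,v)$, $(u,v')$, $(u',v)$ is separated. Let them meet at $c$, $c'$, $c''$, respectively.

If $|c'|<|c|$, then $c'\le c\le v$ and $c'\notin C(v)$. This gives $v'\sqsubseteq c'\sqsubset v$, a contradiction. So $|c|\le|c'|$, and $c\le c'$ by Lemma 2.1(3). Dually, $c''\le c$. Hence $u'\le c''\le c\le c'\le v'$. ∎

**Theorem 4.7.** Given the output of Theorem 4.5, the width $p$ and a partition into $p$ chains are computable in $O(np\log n)$ time.

*Proof.* Process the states in increasing $\sqsubseteq'$ order, so that each state comes after all states above it. Attach $u$ below a $\sqsubseteq$-least chain bottom $v$ with $u<v$. If there is none, open a new chain.

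Minimum chain partitions correspond to maximum matchings in the bipartite graph of $<$, and have $p$ chains [10]. Take a maximum matching that agrees with the earlier choices, and suppose that it omits the chosen pair $(u,v)$. If it contains pairs $(u,v')$ and $(u',v)$, then Lemma 4.6 lets us replace them by $(u,v)$ and $(u',v')$. If it contains only one such pair, replace that pair by $(u,v)$. So the greedy partition is optimal.

There are never more than $p$ chains, and hence at most $np$ comparisons are made. ∎

## 5 Conclusion and Further Work

The CFS order of every NFA can be computed in near-linear time, which replaces the quadratic bound of [4, 8]. The output has the linear size of the encoding in [3], and comparisons take logarithmic rather than linear time.

Two questions remain. First, we do not know how to remove the factor $p$ from Theorem 4.7. Doing so would give the chain partition required by the index in near-linear time at every width. Second, it is open whether the bound $O(m\log n)$ known for deterministic automata [2] can be reached in general.

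## References

[1] J. N. Alanko, D. Cenzato, N. Cotumaccio, S.-H. Kim, G. Manzini and N. Prezza. Computing the LCP array of a labeled graph. In *Proc. CPM*, 2024. arXiv:2404.14235.

[2] R. Becker, M. Cáceres, D. Cenzato, S.-H. Kim, B. Kodric, F. Olivares and N. Prezza. Sorting finite automata via partition refinement. In *Proc. ESA*, 2023. arXiv:2305.05129.

[3] R. Becker, N. Cotumaccio, S.-H. Kim, N. Prezza and C. Tosoni. Encoding co-lex orders of finite-state automata in linear space. In *Proc. CPM*, 2025. arXiv:2503.07061.

[4] R. Becker, S.-H. Kim, N. Prezza and C. Tosoni. Indexing finite-state automata using forward-stable partitions. In *Proc. SPIRE*, 2024. arXiv:2406.02763.

[5] M. A. Bender and M. Farach-Colton. The LCA problem revisited. In *Proc. LATIN*, 2000.

[6] M. A. Bender and M. Farach-Colton. The level ancestor problem simplified. *Theor. Comput. Sci.*, 321(1):5–12, 2004.

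[7] M.-S. Chang. Algorithms for maximum matching and minimum fill-in on chordal bipartite graphs. In *Proc. ISAAC*, 1996.

[8] N. Cotumaccio. Graphs can be succinctly indexed for pattern matching in $O(|E|^2+|V|^{5/2})$ time. In *Proc. DCC*, 2022.

[9] N. Cotumaccio and N. Prezza. On indexing and compressing finite automata. In *Proc. SODA*, 2021.

[10] D. R. Fulkerson. Note on Dilworth's decomposition theorem for partially ordered sets. *Proc. Amer. Math. Soc.*, 7:701–702, 1956.

[11] D. Gibney and S. V. Thankachan. On the hardness and inapproximability of recognizing Wheeler graphs. In *Proc. ESA*, 2019.

[12] A. J. Hoffman, A. W. J. Kolen and M. Sakarovitch. Totally-balanced and greedy matrices. *SIAM J. Algebraic Discrete Methods*, 6(4):721–730, 1985.

[13] J. E. Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In *Theory of Machines and Computations*, Academic Press, 1971.

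[14] N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning*, 2(4):285–318, 1988.

[15] R. Paige and R. E. Tarjan. Three partition refinement algorithms. *SIAM J. Comput.*, 16(6):973–989, 1987.

[16] F. Ranzato. An efficient simulation algorithm on Kripke structures. *Acta Informatica*, 51(2):107–125, 2014.
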